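\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ec}{\mathbf E}
\newcommand{\Kc}{\mathbf K}
\newcommand{\Ab}{\mathbf A}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\tK}{\widetilde{\mathbf K}}
\newcommand{\idd}{\mathbf{id}\,}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
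\newtheorem{lema}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{step}{Step}

\begin{document}

\title[Quantum groupoids from double groupoids]{Quantum groupoids from double groupoids: deformations, tensor categories and positive bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cocycle deformations of the span of a finite double groupoid that are weak bialgebras are determined over an arbitrary field, and all of them are shown to have an antipode. Over an algebraically closed field, their representation categories are exactly the group-theoretical ones. Conversely, every connected regular quantum groupoid with a positive basis is shown to come from a double groupoid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

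The purpose of this paper is to find the exact scope of the construction of weak Hopf algebras, or quantum groupoids, from double groupoids.

\medbreak
The construction is due to Andruskiewitsch and Natale. Let $\T$ be a finite double groupoid with the filling condition and let $\ku$ have characteristic zero. They proved that the span of the boxes of $\T$ is a weak Hopf algebra $\ku\T$ once the coproduct is corrected by a corner function. More generally, each suitably normalized function $\vt$ on the vertices gives a weak Hopf algebra $\ku^{(\vt)}\T$ \cite[Theorems 2.3 and 3.6]{AN2}. They also twisted the product and the coproduct by arbitrary cocycles $\sigma$ and $\tau$, and translated the weak bialgebra axioms for the resulting $\ku^\tau_\sigma\T$ into five families of equations \cite[Proposition 3.3]{AN2}. These equations are not solved there, and no antipode is given in that generality. For \emph{vacant} double groupoids the deformations had been treated in \cite{AN1}.

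\medbreak
Our first result solves the equations over any field. We show that $\ku^\tau_\sigma\T$ is a weak bialgebra if and only if the filling condition holds and $(\sigma,\tau)$ is made up of a normalized function $\vt$ and a central extension of $\T$ by $\ku^\times$. An antipode then always exists. See Theorem \ref{main}.

\medbreak
Mombelli and Natale asked whether every fusion category obtained from a double groupoid is group-theoretical, and proved that this is so in the vacant case \cite{MN}. The determination of these categories is also put forward in \cite{AN3}. Our second result identifies $\Rep\ku^\tau_\sigma\T$ for all $\T$, $\sigma$ and $\tau$, over an algebraically closed field of any characteristic, whether or not the category is fusion. The answer to the question is affirmative, and every group-theoretical category occurs. See Theorems \ref{bimod} and \ref{gt}.

\medbreak
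Our third result is a converse to the theorems of \cite{AN2}. Lu, Yan and Zhu showed that a finite-dimensional complex Hopf algebra with nonnegative structure constants comes from an exact factorization of a group \cite{LYZ}; a new proof was recently given by Colazzo and Janssens \cite{CJ}. We prove that a connected regular weak Hopf algebra with nonnegative structure constants is, after rescaling the basis, one of the algebras $\mathbb C\T$. Under a weaker hypothesis than regularity we obtain the algebras $\mathbb C^{(\vt)}\T$ with $\vt>0$. See Theorem \ref{positive}. Hopf algebras are connected and regular, so the theorem of Lu, Yan and Zhu is a special case. Examples show that the statement is false for arbitrary weak Hopf algebras; we do not classify their positive bases.

\medbreak
Section \ref{dg} collects the combinatorial tools. Sections \ref{def}, \ref{cat} and \ref{pos} contain the three results in the order above, and Section \ref{exa} contains examples.

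\bigbreak
\textbf{Conventions.} Arrows of a groupoid are composed from left to right. Algebras and modules are finite-dimensional. For weak bialgebras and weak Hopf algebras we follow \cite{BNS}. We write $\Delta(h)=h_1\ot h_2$ and $e=\Delta(1)=1_1\ot1_2$. The maps $\epsilon_t(h)=\epsilon(1_1h)1_2$ and $\epsilon_s(h)=1_1\epsilon(h1_2)$ have images $H_t$ and $H_s$, which are the spans of the right and of the left tensor factors of $e$. Numbered references to \cite{AN1,AN2,AN3,MN} are to the arXiv versions.

\section{Double groupoids}\label{dg}

\subsection{Notation}

A double groupoid $\T$ has a set of vertices $\Pc$, groupoids $l,r:\Hc\rightrightarrows\Pc$ and $t,b:\Vc\rightrightarrows\Pc$ of horizontal and vertical edges, and a set of boxes $\B$. A box $A$ has sides $t(A),b(A)\in\Hc$ and $l(A),r(A)\in\Vc$, and vertices $tl(A)$, $tr(A)$, $bl(A)$, $br(A)$. An edge is \emph{trivial} if it is an identity.

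The horizontal composition $AB$ is defined if $r(A)=l(B)$. The vertical composition $A*B$ is defined if $b(A)=t(B)$. They obey the interchange law
$$(UV)*(RS)=(U*R)(V*S).$$
We write $\idd x$ for the vertical identity of $x\in\Hc$, $\idd g$ for the horizontal identity of $g\in\Vc$, and $\Theta_P$ for the identity box of $P\in\Pc$. The horizontal and vertical inverses of $A$ are $A^h$ and $A^v$, and $A^{-1}=(A^h)^v$.

\begin{lema}\label{triple}\cite[Lemmas 1.9 and 1.10]{AN1}.
(i) The following are equivalent: $XYZ$ is a vertical identity; $Y=U*V$ with $XU$ and $VZ$ vertical identities; $Y=U'*V'$ with $XV'$ and $U'Z$ vertical identities. These factorizations are unique.

(ii) The same holds with the two compositions exchanged. \qed
\end{lema}

The \emph{filling condition} requires that for all $x\in\Hc$ and $g\in\Vc$ with $r(x)=t(g)$ some box has top $x$ and right side $g$. By inversion, it then holds at the other three corners.

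\subsection{Weights}

The \emph{core groupoid} $\Ec$ of Brown and Mackenzie \cite{BM} consists of the boxes with trivial top and right sides. The box $E$ is an arrow from $bl(E)$ to $br(E)$, and the product of $E$ and $E'$ is $E'*(E\,\idd b(E'))$. We write $\Ec(P)$ for the group of loops at $P$ and $[P]$ for the connected component of $P$ in $\Ec$.

\begin{definition}
Let $\T$ be finite. A \emph{weight} is a function $\vt:\Pc\to\ku^\times$ such that, for all $P\in\Pc$,
\begin{equation}\label{weight}
\sum_{E\in\Ec,\ br(E)=P}\vt(bl(E))=|\Ec(P)|\sum_{Q\in[P]}\vt(Q)=1.
\end{equation}
\end{definition}

The next lemma shows that this is the normalization used in \cite[Theorem 3.6]{AN2}.

\begin{lema}\label{corner}
Suppose that $\T$ satisfies the filling condition and that $\vt$ is a weight. Prescribe two adjacent sides. Then the sum, over all boxes having these sides, of the value of $\vt$ at the fourth vertex is $1$.
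\end{lema}

\begin{proof}
By inversion we may assume that the top and right sides are prescribed. Let $V_0$ be a box with these sides. Then $E\mapsto V_0*(E\,\idd b(V_0))$ is a bijection from $\{E\in\Ec: br(E)=bl(V_0)\}$ onto the set of all such boxes. It preserves the bottom left vertex.
\end{proof}

\subsection{Rows}

A \emph{row} is a pair $\rho=(U,V)$ of boxes with $r(U)=l(V)$. Rows form a groupoid under componentwise vertical composition. Its objects are the composable pairs $q=(x,y)$ in $\Hc$, and its identities are $1_q=(\idd x,\idd y)$. The map $m(U,V)=UV$ preserves vertical composition. Let $\N$ be the subgroupoid of rows $\nu$ such that $m(\nu)$ is a vertical identity. For a function $\vt$ on $\Pc$ we put $\vt(x,y)=\vt(r(x))$.

Suppose that $XY=A*B$. A \emph{double factorization} is a pair of rows $(\rho,\rho')$ with $\rho*\rho'=(X,Y)$, $m(\rho)=A$ and $m(\rho')=B$.

\begin{lema}\label{rows}
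(i) The filling condition holds if and only if every equality $XY=A*B$ has a double factorization.

(ii) If $(\rho,\rho')$ is a double factorization, then all of them are listed, without repetition, by $(\rho*\nu,\nu^v*\rho')$, where $\nu\in\N$ and $t(\nu)=b(\rho)$.

(iii) For $\T$ finite, $\vt$ is a weight if and only if $\sum_{\nu\in\N,\,t(\nu)=q}\vt(b(\nu))=1$ for all $q$.
\end{lema}

\begin{proof}
(i) If $V$ has top $t(Y)$ and right side $r(A)$, take $\rho=(AV^h,V)$ and $\rho'=\rho^v*(X,Y)$. Conversely, in a double factorization of $(\idd x^{-1})(\idd x)=\idd g*\idd g^{-1}$, the upper right box has top $x$ and right side $g$.

(ii) This holds because $m$ is a morphism of groupoids with kernel $\N$.

(iii) The map $(U,V)\mapsto V$ identifies the rows in $\N$ with top $(x,y)$ with the boxes having top $y$ and trivial right side. These are the boxes $E\,\idd y$ with $E\in\Ec$ and $br(E)=r(x)$.
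\end{proof}

\subsection{The diagonal groupoid}\label{diag}

Assume the filling condition. We apply \cite[Theorem 1(b)]{AN3} to the double groupoid of boundaries of boxes of $\T$. It gives a groupoid $\D$ on $\Pc$, called the \emph{diagonal groupoid}, and morphisms $i:\Hc\to\D$, $j:\Vc\to\D$ over $\Pc$ such that $\D=j(\Vc)i(\Hc)=i(\Hc)j(\Vc)$ and
\begin{equation}\label{frame}
\text{some box has }(t,l,r,b)=(x,g,h,y)\iff i(x)j(h)=j(g)i(y).
\end{equation}

Let $\Kc(P)$ be the set of boxes whose four sides are trivial at $P$. By the interchange law, the two compositions agree on $\Kc(P)$ and make it an abelian group. Edges act on these groups by $g\cdot K=\idd g*K*\idd g^{-1}$ and $x\cdot K=(\idd x)K(\idd x^{-1})$. For a box $A$ with sides as in \eqref{frame}, the interchange law gives
\begin{equation}\label{slide}
\begin{aligned}
A*(K\,\idd y)&=(\idd g*K)A=((g\cdot K)\,\idd x)*A,\\
A*((\idd y)K')&=A(\idd h*K')=((\idd x)(h\cdot K'))*A.
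\end{aligned}
\end{equation}
Taking $K=y\cdot K'$ we get $g\cdot y\cdot K'=x\cdot h\cdot K'$. Hence, as observed in \cite{AN3}, the two actions come from an action of $\D$.

\section{Cocycle deformations}\label{def}

\subsection{The classification}

Let $\ku$ be any field and let $\T$ be any finite double groupoid. Let $\sigma$ be a normalized $2$-cocycle on the vertical groupoid $\B\rightrightarrows\Hc$ and let $\tau$ be a $2$-cocycle on the horizontal groupoid $\B\rightrightarrows\Vc$, both with values in $\ku^\times$. As in \cite{AN2}, $H=\ku^\tau_\sigma\T$ is the algebra and coalgebra with basis $\B$ and
$$A.B=\sigma(A,B)\,A*B,\qquad \Delta(A)=\sum_{XY=A}\tau(X,Y)\,X\ot Y.$$
The product is $0$ if $A*B$ is undefined, and the unit is $\sum_{x\in\Hc}\idd x$. The counit takes $\idd g$, $g\in\Vc$, to $\tau(\idd g,\idd g)^{-1}$ and all other boxes to $0$.

For composable rows $\rho=(U,V)$ and $\rho'=(R,S)$ put $\sigma(\rho,\rho')=\sigma(U,R)\sigma(V,S)$. A horizontal $2$-cocycle $\tau_0$ is \emph{compatible} with $\sigma$ if, for all such rows,
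\begin{equation}\label{kac}
\sigma(m(\rho),m(\rho'))\,\tau_0(\rho*\rho')=\sigma(\rho,\rho')\,\tau_0(\rho)\,\tau_0(\rho').
\end{equation}
This is the condition used in \cite{AN1} for vacant double groupoids.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\ku^\tau_\sigma\T$ is a weak bialgebra.
\item[(b)] $\ku^\tau_\sigma\T$ is a weak Hopf algebra.
\item[(c)] $\T$ satisfies the filling condition, and $\tau(X,Y)=\vt(bl(Y))\,\tau_0(X,Y)$ for a weight $\vt$ and a horizontal $2$-cocycle $\tau_0$ compatible with $\sigma$.
\end{enumerate}
In this case $\vt(P)=\tau(\Theta_P,\Theta_P)$, and the antipode is
\begin{equation}\label{antipode}
\Ss(A)=\frac{\vt(tr(A))\,\vt(bl(A))}{\sigma(A^h,A^{-1})\,\tau(A,A^h)\,\tau(\idd l(A),\idd l(A))}\;A^{-1}.
\end{equation}
\end{theorem}

The algebra $\ku^{(\vt)}\T$ of \cite{AN2} is the case $\sigma=\tau_0=1$, and $\ku\T$ is the further case $\vt(P)^{-1}=|\Ec(P)|\cdot\#[P]$. The formula for $\vt$ follows from (c), since \eqref{kac} forces $\tau_0(\Theta_P,\Theta_P)=1$.

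We regard a row $(U,V)$ as the element $U\ot V$ of $H\ot H$. The function
$$\kappa(\rho,\rho')=\frac{\sigma(\rho,\rho')}{\sigma(m(\rho),m(\rho'))}\cdot\frac{\tau(\rho)\tau(\rho')}{\tau(\rho*\rho')}$$
is a $2$-cocycle on the groupoid of rows, being a product of such. Comparing coefficients, we see that $\Delta$ is multiplicative if and only if, whenever $XY=A*B$,
\begin{equation}\label{mult}
\sum\kappa(\rho,\rho')=1,
\end{equation}
where the sum is over the double factorizations. If $\tau(\rho)=\vt(b(\rho))\tau_0(\rho)$, then \eqref{kac} says that $\kappa(\rho,\rho')=\vt(b(\rho))$. So our task is to recover the individual terms of \eqref{mult}.

\subsection{Necessity}

We begin with a standard identity.

\begin{lema}\label{sep}
Let $H$ be a weak bialgebra and $y\in H_s$. Then $(y\ot1)e=(1\ot y')e$ for some $y'\in H$.
\end{lema}

\begin{proof}
Put $\pi(h)=\epsilon(h1_1)1_2$. The unit axiom gives $\Delta(y)=(1\ot y)e$, $\Delta(z)=(z\ot1)e$ for $z\in H_t$, and
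$$(h\ot1)e=h_11_1\ot\epsilon(h_21_2)1_3=h_1\ot\pi(h_2).$$
By the counit axiom, $\pi(hz)=\epsilon(hz_1)z_2=\epsilon(h1_1)\epsilon(1_2z_1)z_2=\pi(h)z$. The last equality holds because $z'z_1\ot z_2=\Delta(z'z)$ for $z'\in H_t$. Therefore $(y\ot1)e=1_1\ot\pi(y1_2)=(1\ot\pi(y))e$.
\end{proof}

\begin{proof}[Proof of (a) $\Rightarrow$ (c)]
The sums in \eqref{mult} cannot be empty, so the filling condition holds by Lemma \ref{rows}(i). Put $\vt(P)=\tau(\Theta_P,\Theta_P)$. Note that $e=\sum_{\nu\in\N}\tau(\nu)\nu$.

\setcounter{step}{0}
\begin{step}
$\tau(1_q)=\vt(q)$ for all $q$.
\end{step}

Write $\tau(x,y)$ for $\tau(\idd x,\idd y)$. If one box of a row in $\N$ is a vertical identity, so is the other. Hence the coefficient of $\idd x\ot\idd y\ot\idd z$ in the axiom $\Delta^{(2)}(1)=(e\ot1)(1\ot e)$ gives $\tau(x,y)\tau(xy,z)=\tau(x,y)\tau(y,z)$. Take $x=y^{-1}$. Then $\tau(y,z)=\tau(\Theta_{r(y)},\idd z)$, which is $\vt(r(y))$ by the cocycle identity.

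\begin{step}
For each $\nu\in\N$ there is a scalar $c(\nu)$ with $\nu.e=c(\nu)\,1_{t(\nu)}.e$.
\end{step}

Let $\nu=(R,S)$ have top $(x,y)$. The left tensor factor of $e$ that accompanies $S$ is $\sum_{(R',S)\in\N}\tau(R',S)R'\in H_s$. The boxes $R'$ have the form $(\idd z)S^h$, so their tops are distinct. Thus $R\in\idd x.H_s$. By Lemma \ref{sep},
$$\nu.e=\sum_{W\in\B,\ t(W)=y}c_W\,(\idd x\ot W).e$$
for some scalars $c_W$. The summand indexed by $W$ vanishes unless $bl(W)=r(x)$. If $bl(W)=r(x)$, then the coefficient of $\idd x\ot W$ in the whole sum is $c_W\vt(r(x))$. But $\nu.e$ is a combination of rows in $\N$, so $c_W=0$ unless $W=\idd y$.

\begin{step}
$\kappa(\nu,\rho)=\vt(b(\nu))$ and $\kappa(\rho,\nu)=\vt(t(\nu))$ for $\nu\in\N$, whenever these are defined.
\end{step}

Let $B=m(\rho)$. Since $\Delta(B)=e.\Delta(B)$, Step 2 gives $\nu.\Delta(B)=c(\nu)1_{t(\nu)}.\Delta(B)$. The coefficient of $\nu*\rho$ gives $\sigma(\nu,\rho)\tau(\rho)=c(\nu)\tau(\nu*\rho)$. So $\kappa(\nu,\rho)=c(\nu)\tau(\nu)$ does not depend on $\rho$. For $\rho=1_{b(\nu)}$ its value is $\tau(1_{b(\nu)})=\vt(b(\nu))$. The second formula follows by the same argument in the weak bialgebra $H^{\mathrm{op}}$.

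\begin{step}
Conclusion.
\end{step}

Let $\rho,\rho'$ be composable rows and $q=b(\rho)$. Let $\nu\in\N$ have top $q$. By Step 3, the cocycle identity for the triple $(\rho,\nu,\nu^v*\rho')$ reads
$$\kappa(\rho*\nu,\nu^v*\rho')\,\vt(q)=\kappa(\rho,\rho')\,\vt(b(\nu)).$$
Sum over $\nu$. By \eqref{mult} and Lemma \ref{rows}(ii),
$$\vt(q)=\kappa(\rho,\rho')\sum_{\nu\in\N,\ t(\nu)=q}\vt(b(\nu)).$$
The case $\rho=\rho'=1_q$ shows that the last sum is $1$. So $\vt$ is a weight, and $\kappa(\rho,\rho')=\vt(b(\rho))$ in general. Finally, $(X,Y)\mapsto\vt(bl(Y))$ is a horizontal $2$-cocycle, and hence so is $\tau_0(X,Y)=\tau(X,Y)/\vt(bl(Y))$.
\end{proof}

\subsection{Sufficiency}\label{ext}

Assume (c). We absorb $\sigma$ and $\tau_0$ into a central extension of $\T$; for extensions of double groupoids in general see \cite{AN3,OT}. Let $\tT$ have the edges of $\T$, and as boxes the elements $aA\in H$ with $a\in\ku^\times$ and $A\in\B$. Put
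$$(aA)*(bB)=ab\,\sigma(A,B)\,A*B,\qquad (aA)(bB)=ab\,\tau_0(A,B)^{-1}AB.$$
Both are groupoid laws, and \eqref{kac} is the interchange law. By interchange, a horizontal product of vertical identities is vertically idempotent, hence a vertical identity, and symmetrically. So $\tT$ is a double groupoid. Its horizontal identities are the elements $\tau_0(\idd g,\idd g)\,\idd g$.

\emph{From here to the end of Subsection \ref{cover}, compositions, identities and inverses of boxes are taken in $\tT$.} A factorization $XY=A$ in $\tT$ is counted up to $(X,Y)\sim(aX,a^{-1}Y)$, which does not change $X\ot Y$. Likewise, a row in $\N$ is lifted so that its product is a vertical identity of $\tT$. With these conventions,
$$A.B=A*B,\qquad\Delta(A)=\sum_{XY=A}\vt(bl(Y))\,X\ot Y,\qquad\epsilon(\idd g)=\vt(b(g))^{-1}.$$
These are the formulas of the untwisted case, so we can argue along the lines of \cite[Theorem 3.6]{AN2}.

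\begin{proof}[Proof of (c) $\Rightarrow$ (b)]
Equation \eqref{mult} holds by Lemma \ref{rows}, so $\Delta$ is multiplicative.

The element $\Delta^{(2)}(1)$ is the sum of $\vt(bl(Y))\vt(bl(Z))\,X\ot Y\ot Z$ over the triples whose product is a vertical identity. Lemma \ref{triple}(i) matches its terms with those of $(e\ot1)(1\ot e)$ and with those of $(1\ot e)(e\ot1)$. The coefficients agree because $bl(U)=bl(Y)=bl(V')$, the side $l(V)$ being trivial.

For the counit axiom use Lemma \ref{triple}(ii). The scalars $\epsilon(A.B.C)$, $\epsilon(A.B_1)\epsilon(B_2.C)$ and $\epsilon(A.B_2)\epsilon(B_1.C)$ vanish unless $A*B*C$ is a multiple of a horizontal identity. Suppose that it is a horizontal identity. The first scalar is $\vt(bl(C))^{-1}$. Each of the others has a single nonzero term, indexed by a factorization $B=UV$ or $B=U'V'$. These terms are
$$\frac{\vt(bl(V))}{\vt(bl(U))\,\vt(bl(C))}\qquad\text{and}\qquad\frac{\vt(bl(V'))}{\vt(bl(V'))\,\vt(bl(C))}.$$
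As $b(U)$ is trivial, the three scalars agree.

Now define
$$\Ss(A)=\lambda(A)A^{-1},\qquad\lambda(A)=\vt(tr(A))/\vt(br(A)).$$
This is linear because $(aA)^{-1}=aA^{-1}$ in $\tT$. Written in the basis $\B$, it is \eqref{antipode}. Put $\psi(A)=\idd l(A)*A^{-1}$ if $b(A)$ is trivial, and $\phi(A)=A^{-1}*\idd r(A)$ if $t(A)$ is trivial. For $(X,Y)\in\N$, we have $\epsilon(X.A)\neq0$ only if $b(A)$ is trivial and $X$ is a multiple of $\psi(A)^h$. Similarly, $\epsilon(A.Y)\ne0$ only if $t(A)$ is trivial and $Y$ is a multiple of $\phi(A)^h$. Hence
\begin{equation}\label{st}
\epsilon_t(A)=\lambda(A)\sum_{l(z)=tl(A)}\psi(A)\,\idd z,\qquad
\epsilon_s(A)=\sum_{r(z)=br(A)}(\idd z)\,\phi(A),
\end{equation}
where $z\in\Hc$, and the value is $0$ if $\psi(A)$, respectively $\phi(A)$, is undefined.

Let $UV=A$. The product $U.V^{-1}$ is nonzero exactly when $b(A)$ is trivial, and then
$$U*V^{-1}=(\idd l(A)\,U)*(A^{-1}U^v)=\psi(A)\,\idd t(U).$$
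We have $A_1.\Ss(A_2)=\lambda(A)\sum\vt(br(U))\,U.V^{-1}$. Grouping the terms by $t(U)$ and applying Lemma \ref{corner}, we obtain $\epsilon_t(A)$.

Similarly, $U^{-1}.V$ is nonzero exactly when $t(A)$ is trivial, and then
$$U^{-1}*V=(V^vA^{-1})*(V\,\idd r(A))=(\idd b(V))\,\phi(A).$$
Grouping by $b(V)$, we obtain $\Ss(A_1).A_2=\sum\vt(tl(V))\,U^{-1}.V=\epsilon_s(A)$.

Finally, if $t(U)$ is trivial, then
$$\epsilon_s(U).V^{-1}=((\idd b(V)^{-1})\,\phi(U))*(V^{-1}\,\idd r(U)^{-1})=V^{-1}U^{-1}=A^{-1}.$$
So $\epsilon_s(A_1).\Ss(A_2)=\big(\sum_U\vt(br(U))\big)\Ss(A)$, where $U$ has trivial top and left side $l(A)$. This is $\Ss(A)$ by Lemma \ref{corner}.
\end{proof}

Since (b) implies (a), Theorem \ref{main} is proved. It gives the exact range of the construction.

\begin{cor}\label{exist}
There are cocycles $\sigma,\tau$ for which $\ku^\tau_\sigma\T$ is a weak Hopf algebra if and only if $\T$ satisfies the filling condition, every $|\Ec(P)|$ is invertible in $\ku$ and, in case $\ku=\mathbb F_2$, every $\#[P]$ is odd.
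\end{cor}

\begin{proof}
By Theorem \ref{main}, we only need to decide when \eqref{weight} has a solution. If $\ku\ne\mathbb F_2$, each nonzero scalar is a sum of two nonzero scalars, hence of any positive number of them. If $\ku=\mathbb F_2$, then $\vt=1$.
\end{proof}

\section{The category $\Rep\ku^\tau_\sigma\T$}\label{cat}

In this section $\ku$ is algebraically closed and $H=\ku^\tau_\sigma\T$ is a weak Hopf algebra.

\subsection{Tensor products}

An $H$-module is a graded space $M=\bigoplus_{x\in\Hc}M_x$ on which each box $A$ of $\tT$ acts by an isomorphism $M_{b(A)}\to M_{t(A)}$. The tensor product of $\Rep H$ is $M\ot N=e(M\ot_\ku N)$.

A \emph{pairing} $\mu:M\times N\to L$ is a family of bilinear maps $M_x\times N_y\to L_{xy}$, indexed by the composable pairs $(x,y)$, such that
$$\mu(Am,Bn)=(AB)\,\mu(m,n)$$
for all rows $(A,B)$ with bottom $(x,y)$. For $m\in M_x$ and $n\in N_y$ put
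$$m\diamond n=\sum_{\nu\in\N,\ b(\nu)=(x,y)}\nu(m\ot n)=\vt(x,y)^{-1}e(m\ot n).$$

\begin{lema}\label{pairing}
The map $\diamond:M\times N\to M\ot N$ is a universal pairing. Moreover, $(m\diamond n)\diamond p=m\diamond(n\diamond p)$.
\end{lema}

\begin{proof}
The elements $m\diamond n$ span $M\ot N$. Let $\rho=(A,B)$ have bottom $(x,y)$. The rows with this bottom and with product $AB$ are the rows $\nu*\rho$, $\nu\in\N$. So $\Delta(AB)(m\ot n)=\vt(x,y)\,Am\diamond Bn$. Since $\Delta(AB)e=\Delta(AB)$, the map $\diamond$ is a pairing.

Let $\mu$ be a pairing. By Lemma \ref{rows}(iii), the linear map $m\ot n\mapsto\vt(x,y)\mu(m,n)$ takes $m\diamond n$ to $\sum_\nu\vt(t(\nu))\mu(m,n)=\mu(m,n)$. Its restriction to $M\ot N$ is therefore $H$-linear. This proves universality.

Finally, for $p$ of degree $z$, both triple products equal $\sum Xm\ot Yn\ot Zp$. The sum is over the triples with bottoms $x,y,z$ whose product is a vertical identity.
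\end{proof}

In particular, the tensor category $\Rep H$ does not depend on $\vt$.

\subsection{Bimodules in a pointed category}\label{cover}

Let $\tK(P)$ be the group of boxes of $\tT$ with trivial sides at $P$. It is an abelian extension of $\Kc(P)$ by $\ku^\times$. Let $\Xi_P$ be the set of its characters $\chi$ with $\chi(a\Theta_P)=a$. The order of $\Kc(P)\subseteq\Ec(P)$ is invertible in $\ku$, so the span of $\tK(P)$ in $H$ is isomorphic to $\ku^{\Xi_P}$.

The double groupoids $\T$ and $\tT$ have the same diagonal groupoid $\D$. It is finite, and it acts on the groups $\tK(P)$ by Subsection \ref{diag}. For $d\in\D(P,Q)$ and $\chi\in\Xi_P$, define $\chi^d\in\Xi_Q$ by $\chi^d(K)=\chi(d\cdot K)$. Let $\Gamma$ and $\Lambda$ be the transformation groupoids of $\D$ and of $\Vc$ acting on $\Xi=\coprod_P\Xi_P$. Thus $\Gamma$ has arrows $(\chi,d):\chi\to\chi^d$, and $j$ induces a morphism $j:\Lambda\to\Gamma$.

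For a $3$-cocycle $\omega$ on $\Gamma$, let $\Vect^\Gamma_\omega$ be the category of $\Gamma$-graded spaces with associativity given by $\omega$. Suppose that a $2$-cochain $\varphi$ on $\Lambda$ satisfies
$$\varphi(a,b)\,\varphi(ab,c)=\omega(ja,jb,jc)\,\varphi(b,c)\,\varphi(a,bc).$$
Then the twisted groupoid algebra $\ku_\varphi\Lambda$, graded by means of $j$, is an algebra in $\Vect^\Gamma_\omega$.

\begin{theorem}\label{bimod}
There are $\omega$ and $\varphi$ as above such that $\Rep\ku^\tau_\sigma\T$ is tensor equivalent to the category of $\ku_\varphi\Lambda$-bimodules in $\Vect^\Gamma_\omega$. If $\sigma=\tau_0=1$ and the groups $\Kc(P)$ are trivial, one can take $\omega=1$ and $\varphi=1$.
\end{theorem}

\begin{proof}
We pass to a covering of $\T$ without vertical loops, show that its category is pointed, and then descend. The cochains $\omega$ and $\varphi$ are constructed in Steps 3 and 4.

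\setcounter{step}{0}
\begin{step}
The covering.
\end{step}

Let $\T'$ be the following double groupoid. Its set of vertices is $\Vc$. There is one vertical edge from $g$ to $g'$ if $t(g)=t(g')$, and none otherwise. The horizontal edges are the triples $\xi=(g,x,h)$ with $b(g)=l(x)$ and $b(h)=r(x)$. The boxes are the triples $(g,A,h)$ with $b(g)=tl(A)$ and $b(h)=tr(A)$. Such a box has top $(g,t(A),h)$ and bottom $(g\,l(A),b(A),h\,r(A))$. The compositions, and the cocycles $\sigma$ and $\tau_0$, are induced from $\T$.

The filling condition holds in $\T'$, and its core groups embed in those of $\T$. So $\T'$ has a weight, and Theorem \ref{main} gives a weak Hopf algebra $H'$. Put $\C=\Rep H'$.

Define $\deg(g,x,h)=j(g)i(x)j(h)^{-1}\in\D$. This is multiplicative. By \eqref{frame}, two horizontal edges are the top and bottom of a box if and only if they have the same degree. Since $\D=i(\Hc)j(\Vc)$, each arrow of $\D$ starting at $t(g)$ is the degree of an edge starting at $g$. So composable arrows of $\D$ are the degrees of composable edges.

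The vertical loops at $\xi=(g,x,h)$ are the boxes $K_\xi=(g,(g^{-1}\cdot K)\,\idd x,h)$ with $K\in\tK(t(g))$. By \eqref{slide} and the definitions, for every box $C$ and all composable $\xi,\xi'$,
\begin{equation}\label{K}
K_{t(C)}*C=C*K_{b(C)},\qquad K_\xi\,K'_{\xi'}=\big(K\,(\deg\xi\cdot K')\big)_{\xi\xi'}.
\end{equation}
In particular, $K\in\tK(P)$ acts as an endomorphism of every module whose degrees start at $P$.

It follows that $\C$ is semisimple, with one simple object $S_{\chi,d}$ for each arrow $(\chi,d)$ of $\Gamma$. This object is one-dimensional on each edge of degree $d$ and zero elsewhere, and $K$ acts on it by $\chi(K)$. The module $[\xi]=H'.\idd\xi$ is freely generated by one vector on the edge $\xi$. It is isomorphic to $\bigoplus_\chi S_{\chi,\deg\xi}$.

\begin{step}
If $\xi$ and $\xi'$ are composable, then $[\xi]\ot[\xi']\simeq[\xi\xi']$ by $C\diamond C'\mapsto CC'$.
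\end{step}

Let $C\in[\xi]$ and $C'\in[\xi']$ be boxes with composable tops. The edges $r(C)$ and $l(C')$ have the same ends, so they are equal. Hence every pairing $[\xi]\times[\xi']\to L$ has the form $\mu(C,C')=(CC')v$, where $v=\mu(\idd\xi,\idd\xi')$. By the interchange law, this formula defines a pairing for every $v\in L_{\xi\xi'}$. Now apply Lemma \ref{pairing}.

\begin{step}
$\C\simeq\Vect^\Gamma_\omega$.
\end{step}

By Step 2 and \eqref{K}, $S_{\chi,d}\ot S_{\chi',d'}$ is isomorphic to $S_{\chi,dd'}$ if $\chi'=\chi^d$, and is zero otherwise. This proves the claim.

To compute $\omega$, choose an edge $\xi_d$ of each degree $d$ and put $U_d=[\xi_d]$. Right multiplication by a box identifies $U_d$ with any other $[\xi]$ of degree $d$. So Step 2 gives isomorphisms $m_{d,d'}:U_d\ot U_{d'}\to U_{dd'}$ that take products of boxes to boxes. The two resulting isomorphisms $U_d\ot U_{d'}\ot U_{d''}\to U_{dd'd''}$ take a generator $C\diamond C'\diamond C''$ to two boxes with the same top and bottom. Therefore
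$$m_{d,d'd''}(\id\ot m_{d',d''})=\alpha(d,d',d'')\,m_{dd',d''}(m_{d,d'}\ot\id)$$
for a unique $\alpha(d,d',d'')\in\tK(P)$, where $P$ is the source of $d$. The value of $\omega$ on the triple of arrows over $d,d',d''$ starting at $\chi$ is $\chi(\alpha(d,d',d''))$.

\begin{step}
The algebra.
\end{step}

For $k\in\Vc$ let $\Ab_k=[(k,\id,\id)]$, and put $\Ab=\bigoplus_k\Ab_k$. For $g,h\in\Vc$ with $b(g)=b(h)$, the box $u_{g,h}=(g,\idd h^{-1},h)$ is a free generator of $\Ab_{gh^{-1}}$ on the edge $(g,\id,h)$. We have
\begin{equation}\label{u}
(g,\idd p,h)\,u_{gp,hp}=u_{g,h},\qquad p\in\Vc,\ t(p)=b(g).
\end{equation}
Let $k,k'$ be composable, and choose $g,h,f$ with $gh^{-1}=k$ and $hf^{-1}=k'$. By Step 2, there is an isomorphism $\Ab_k\ot\Ab_{k'}\to\Ab_{kk'}$ with
$$u_{g,h}\diamond u_{h,f}\mapsto u_{g,f}.$$
By \eqref{u}, this formula then holds for every such choice. These maps define a product on $\Ab$, which is associative, as one sees on generators.

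Identify $\Ab_k$ with $U_{j(k)}$ by means of a box. The product $\Ab_k\ot\Ab_{k'}\to\Ab_{kk'}$ becomes $\beta(k,k')\,m_{j(k),j(k')}$ with $\beta(k,k')\in\tK(t(k))$. Hence $\Ab=\ku_\varphi\Lambda$, where the value of $\varphi$ over $k,k'$ starting at $\chi$ is $\chi(\beta(k,k'))$.

If $\sigma=\tau_0=1$, all boxes may be chosen in $\T'$ itself. Then $\alpha$ and $\beta$ take values in the groups $\Kc(P)$, which gives the last assertion of the theorem.

\begin{step}
Modules over $\Ab$.
\end{step}

A pairing $\mu:\Ab\times N\to L$ gives linear maps
$$\gamma_{g',g}=\mu(u_{g',g},-):N_{(g,x,h)}\to L_{(g',x,h)}.$$
By \eqref{u} they commute with boxes, in the sense that
\begin{equation}\label{transport}
(g',A,h)\,\gamma_{g'l(A),\,g\,l(A)}=\gamma_{g',g}\,(g,A,h).
\end{equation}
We claim that this is a bijection between pairings and families satisfying \eqref{transport}. Every object is a summand of a sum of modules $[\xi]$, so we may assume that $N=[(g,x,h)]$. We treat each $k\in\Vc$ separately. Both sides are zero unless $b(k)=t(g)$. In that case, pairings $\Ab_k\times N\to L$ correspond to vectors in $L_{(kg,x,h)}$ by Step 2. On the other hand, \eqref{transport} says that the maps $\gamma_{kg_1,g_1}$ form a morphism from $N$ to the module with components $L_{(kg_1,x_1,h_1)}$. As $N$ is free, these morphisms correspond to the same vectors. This proves the claim.

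In particular, the elements $u_{g',g}\diamond n$ generate $\Ab\ot N$. Their span is stable under boxes, so they span it. Thus an action of $\Ab$ on $N$ is associative if and only if $\gamma_{g'',g'}\gamma_{g',g}=\gamma_{g'',g}$. It is unital if and only if the unit object $\bigoplus_P\Ab_{\id_P}$ acts by an isomorphism, that is, if and only if the idempotents $\gamma_{g,g}$ are identities.

So a left $\Ab$-module structure on $N$ is a transitive system of identifications among the spaces $N_{(g,x,h)}$, as $g$ varies, that commutes with boxes. Symmetrically, a right module structure identifies them as $h$ varies.

\begin{step}
Descent.
\end{step}

An $H$-module $M$ gives an $\Ab$-bimodule $FM$, with $(FM)_{(g,x,h)}=M_x$ and with identity maps as identifications. In any bimodule the two systems of Step 5 commute. So they identify all the spaces $N_{(g,x,h)}$ with a given $x$, and all the operators $(g,A,h)$ with a given $A$. Hence $F$ is an equivalence.

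A bimodule morphism $FM\ot_\Ab FN\to FL$ is a pairing
$$(FM)_{(g,x,h)}\times(FN)_{(h,y,f)}\to(FL)_{(g,xy,f)}$$
that is left linear, balanced and right linear. These three conditions say that it is independent of $g$, of $h$ and of $f$, respectively. So it is the same as a pairing $M\times N\to L$. By Lemma \ref{pairing}, $m\diamond n\mapsto m\diamond n$ defines a natural isomorphism $FM\ot_\Ab FN\to F(M\ot N)$ that respects associativity. An equivalence with such a structure also preserves the unit object, so $F$ is a tensor equivalence.
\end{proof}

By Cegarra, Heredia and Remedios \cite{CHR}, double groupoids with the filling condition are models of homotopy $2$-types. In that picture, $\alpha$ plays the role of the Postnikov invariant of $\tT$.

\subsection{Group-theoretical categories}

We call a tensor category \emph{group-theoretical} if it is a finite direct sum of categories $\Fun_{\Vect^G_\omega}(\M,\M)$ of module endofunctors. Here $G$ is a finite group and $\M\ne0$ is a finite semisimple right module category over $\Vect^G_\omega$. For fusion categories in characteristic zero this is the usual notion \cite{ENO}.

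\begin{theorem}\label{gt}
A tensor category is equivalent to $\Rep\ku^\tau_\sigma\T$ for some weak Hopf algebra $\ku^\tau_\sigma\T$ if and only if it is group-theoretical. The category $\Rep\ku^\tau_\sigma\T$ has one summand for each orbit of $\D$ on $\Xi$, and the corresponding group $G$ is the stabilizer of a point of the orbit.
\end{theorem}

\begin{proof}
Let $\M$ be the category of left $\Ab$-modules in $\C$. By Step 5 above, it is the category of modules over a twisted groupoid algebra with objects $(x,h)$ and arrows $(A,h)$. The loops at $(x,h)$ are the boxes $A$ of $\T$ with $t(A)=b(A)=x$ and $r(A)$ trivial. The map $A\mapsto A\,\idd x^{-1}$ identifies them with a subgroup of $\Ec(l(x))$. Their number is therefore invertible in $\ku$, and $\M$ is semisimple.

Bimodules over $\Ab$ are the same as module endofunctors of $\M$ \cite[Section 7.11]{EGNO}. The simple summands of the unit of $\C$ decompose $\M$ as $\bigoplus_{\chi\in\Xi}\M_\chi$. Module endofunctors preserve this decomposition, and each $S_{\chi,d}$ acts by an equivalence $\M_\chi\to\M_{\chi^d}$. Restricting to one $\chi$ in each orbit, with stabilizer $G_\chi$, we obtain
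$$\Rep\ku^\tau_\sigma\T\simeq\bigoplus_\chi\Fun_{\Vect^{G_\chi}_\omega}(\M_\chi,\M_\chi).$$

For the converse we extend the realization of $\Vect^G_\omega$ in \cite[Section 4.4]{AN2}. Disjoint unions of double groupoids give direct sums, so it suffices to treat one module category $\M$ over $\Vect^G_\omega$, with $\omega$ normalized. Let $\Pc$ be a set of representatives of the simple objects of $\M$. It is a right $G$-set. Choose isomorphisms $f_{p,g}:p\ot g\to pg$, with $f_{p,1}$ the unit constraint. Suppressing the associativity constraint, define scalars $\mu(p,g,h)$ by
$$f_{pg,h}\,(f_{p,g}\ot h)=\mu(p,g,h)\,f_{p,gh}.$$
By the pentagon axiom the coboundary of $\mu$ is $\omega^{\pm1}$, so it does not depend on $p$.

Let $\T$ have horizontal edges $\Pc\times\Pc$ and vertical edges $(p,g):p\to pg$. Its boxes are the triples $(p,q,g)$, with top $(p,q)$, bottom $(pg,qg)$ and vertical sides $(p,g)$, $(q,g)$. Put
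$$\sigma\big((p,q,g),(pg,qg,h)\big)=\frac{\mu(p,g,h)}{\mu(q,g,h)},\qquad\tau=1.$$
The core groupoid is discrete, and condition (c) of Theorem \ref{main} holds with $\vt=1$.

A linear endofunctor $\Phi$ of $\M$ is determined by the spaces $M_{(p,q)}=\Hom(p,\Phi q)$. Natural isomorphisms $c_{q,g}:\Phi(q)\ot g\to\Phi(q\ot g)$ correspond to isomorphisms
$$T_g:M_{(p,q)}\to M_{(pg,qg)},\qquad T_g(v)=\Phi(f_{q,g})\,c_{q,g}\,(v\ot g)\,f_{p,g}^{-1}.$$
The axiom for a module functor becomes $T_hT_g=\mu(q,g,h)\mu(p,g,h)^{-1}T_{gh}$. This says that $M$ is a $\ku^\tau_\sigma\T$-module, with $(p,q,g)$ acting by $T_g^{-1}$. Composition of module functors gives the spaces $\bigoplus_qM_{(p,q)}\ot M'_{(q,r)}$ with the diagonal action. This is the tensor product defined by $\Delta(p,r,g)=\sum_q(p,q,g)\ot(q,r,g)$.
\end{proof}

Without cocycles, the last family of examples in \cite{AN2} accounts for all the fusion categories.

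\begin{cor}\label{untwisted}
Suppose that $\ku$ has characteristic zero and that $\Rep\ku^{(\vt)}\T$ is a fusion category. Let $P\in\Pc$. Then $F=\Vc(P)$ embeds in $G=\D(P)$, and $\Rep\ku^{(\vt)}\T$ is equivalent to the category ${}_F\Vect^G_F$ of $\ku F$-bimodules in $\Vect^G$.
\end{cor}

\begin{proof}
By \cite[Proposition 3.16]{AN2}, $\Vc$ is connected and $b:\Ec\to\Hc$ is injective. So the groups $\Kc(P)$ are trivial, and $j$ is injective by \eqref{frame}. Theorem \ref{bimod} gives the category of $\ku\Vc$-bimodules in $\Vect^\D$. As $\Vc$ is connected, restriction to the degrees in $\D(P)$ is a tensor equivalence onto ${}_F\Vect^G_F$ \cite[Section 2.4]{MN}.
\end{proof}

\section{Positive bases}\label{pos}

\subsection{A converse to the construction}

Let $H$ be a weak Hopf algebra over $\mathbb C$. As in \cite{LYZ}, a basis $\B$ of $H$ is \emph{positive} if the structure constants of the product, unit, coproduct, counit and antipode are nonnegative real numbers. The unit object of $\Rep H$ is $H_t$, with action $h\cdot z=\epsilon_t(hz)$. One says that $H$ is \emph{connected} if this module is simple, and \emph{regular} if $\Ss^2=\id$ on $H_t$.

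If $\vt>0$, the boxes form a positive basis of $\mathbb C^{(\vt)}\T$, and $\Ss^2$ is diagonal with positive entries. The converse is as follows.

\begin{theorem}\label{positive}
Let $H$ have a positive basis $\B$. Suppose that $H$ or $H^*$ is connected, and that the eigenvalues of $\Ss^2$ on $H_t$ are positive. Then $\B$ is the set of boxes of a double groupoid $\T$ with the filling condition and, after a positive rescaling of $\B$, $H=\mathbb C^{(\vt)}\T$ for a positive weight $\vt$. If $H$ is regular, then $H=\mathbb C\T$.
\end{theorem}

In particular $H$ is semisimple. If $H$ is connected, then $\Rep H\simeq{}_F\Vect^G_F$ by Corollary \ref{untwisted}. If $H$ is a Hopf algebra, then the core groupoid has a single element, so $\T$ is vacant with one vertex. This is the case treated in \cite{LYZ}.

In the rest of the section we assume the hypotheses of the theorem and work in the real span of $\B$. Juxtaposition now denotes the product of $H$. An element of a tensor power of $H$ is \emph{positive} if its coordinates are nonnegative. For positive $a$ and $b$, we write $a\prec b$ if the support of $a$ is contained in that of $b$. We write $a\sim b$ if $a=cb$ with $c>0$. All structure maps preserve these relations.

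We use the following identities from \cite[Section 2]{BNS}, where $h,h'\in H$, $y\in H_s$ and $z,z'\in H_t$:
\begin{gather}
\Delta(zh)=zh_1\ot h_2,\qquad\epsilon(hh')=\epsilon(h\epsilon_t(h')),\label{w1}\\
h_1\ot\epsilon_t(h_2)=1_1h\ot1_2,\qquad h_1\ot\epsilon_s(h_2)=h1_1\ot\Ss(1_2),\label{w2}\\
1_1y\ot1_2=1_1\ot1_2\Ss(y),\qquad y1_1\ot\Ss(1_2)=1_1\ot\Ss(1_2)y,\label{w3}\\
z=\Ss(1_1)\epsilon(1_2z),\qquad\Ss(1_1)1_2=1,\qquad\epsilon(zz')=\epsilon(z'\Ss^2(z)).\label{w4}
\end{gather}
Recall also that $\Ss$ is an anti-automorphism of the algebra and of the coalgebra, and that it exchanges $H_s$ and $H_t$.

\subsection{Sides and vertices}

We begin as in \cite{LYZ}. Let $\Hc\subseteq\B$ be the support of $1$. For $x\in\Hc$ and $A\in\B$ we have $xA\prec A$ and $Ax\prec A$. So, after rescaling, $\Hc$ consists of orthogonal idempotents with sum $1$. Each $A\in\B$ has unique $t(A),b(A)\in\Hc$ with $t(A)A=A=Ab(A)$.

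The dual basis of $H^*$ is positive too. Let $\Vc\subseteq\B$ be the support of $\epsilon$. Dually, each $A\in\B$ has unique $l(A),r(A)\in\Vc$ with $l(A)\ot A\prec\Delta(A)$ and $A\ot r(A)\prec\Delta(A)$. We have $l(g)=r(g)=g$ for $g\in\Vc$. If $X\ot Y\prec\Delta(A)$ with $X,Y\in\B$, then $l(X)=l(A)$, $r(X)=l(Y)$ and $r(Y)=r(A)$.

The space $H_t$ is the image of the positive projection $\epsilon_t$. It is a vector lattice for the induced order, the supremum of $z$ and $z'$ being $\epsilon_t(z\vee z')$. A finite-dimensional Archimedean vector lattice is isomorphic to some $\mathbb R^n$ \cite[Chapter II, \S3]{S}. Hence $H_t$ has a basis $\U$ whose nonnegative combinations are exactly the positive elements of $H_t$.

The argument of the first paragraph applies to the algebra $H_t$ with the basis $\U$. So we may assume that $1=\sum_{P\in\Pc}1_P$ for orthogonal idempotents $1_P\in\U$, and each $u\in\U$ lies in one space $1_PH_t1_Q$. Each $1_P$ and each $\Ss(1_P)$ is a sum of elements of $\Hc$. We define the vertices of $A\in\B$ by
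$$1_{tl(A)}A=A1_{bl(A)}=\Ss(1_{tr(A)})A=A\,\Ss(1_{br(A)})=A.$$

\begin{lema}\label{core}
There are an involution $u\mapsto\bar u$ of $\U$ and numbers $c_u>0$ such that
$$e=\sum_{u\in\U}c_u\,\Ss(\bar u)\ot u.$$
We have $\epsilon(uu')>0$ if and only if $u'=\bar u$. If $u=1_Pu1_Q$, then $u\bar u\sim1_P$ and $\bar uu\sim1_Q$.
\end{lema}

\begin{proof}
By \eqref{w4}, the matrix of $\Ss(1_1)\ot1_2$ in the basis $\U$ is inverse to the matrix $(\epsilon(uu'))$. The former is nonnegative, since this tensor is positive and fixed by $\epsilon_t\ot\epsilon_t$. The latter is nonnegative too, so both are monomial. By the last identity in \eqref{w4}, the matrix of $\Ss^2$ is monomial and nonnegative. Its eigenvalues are positive, so it is diagonal. Hence the relation $\epsilon(uu')>0$ is symmetric and defines an involution. Also $\Ss^{-1}(\bar u)\sim\Ss(\bar u)$, which gives the formula for $e$.

From $\Ss(1_1)1_2=1$ we see that $\bar uu$ is a combination of the idempotents $1_R$. It is nonzero because $\epsilon(\bar uu)>0$. So $\bar uu\sim1_Q$. Applying this to $\bar u$ gives $u\bar u\sim1_P$.
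\end{proof}

It follows that $\bar1_P=1_P$, and that $\epsilon(u)>0$ exactly when $u$ is some $1_P$. Also, left multiplication by $u=1_Pu1_Q$ is a positive bijection $1_QH\to1_PH$ with positive inverse. So $uA$ is a multiple of a single basis element for every $A\in\B$. The same holds for $Au$, $\Ss(u)A$ and $A\Ss(u)$.

\begin{lema}\label{top}
Let $X,Y,A\in\B$ and $X\ot Y\prec\Delta(A)$. Then $tr(X)=tl(Y)$, and $t(A)$ is the unique $z\in\Hc$ with $t(X)\ot t(Y)\prec\Delta(z)$. The analogous statement holds for the bottoms.
\end{lema}

\begin{proof}
Since $\Delta(A)=e\Delta(A)$, Lemma \ref{core} shows that $tr(X)=tl(Y)=P$ for some $P$. Then $t(X)\ot t(Y)\prec\Ss(1_P)\ot1_P\prec e$, so some $z$ exists. For any such $z$ we have $X\ot Y\prec\Delta(zA)$, whence $z=t(A)$. For the bottoms use $\Delta(A)=\Delta(A)e$.
\end{proof}

The elements of $\Hc$ act on $H_t$ by positive orthogonal projections whose sum is the identity. So each $u\in\U$ is fixed by exactly one of them, its \emph{degree}, and is killed by the others. The element $\epsilon_t(A)=A\cdot1$ is homogeneous of degree $t(A)$. Let $\Theta_P\in\Hc$ be the degree of $1_P$.

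\begin{lema}\label{theta}
The map $P\mapsto\Theta_P$ is a bijection $\Pc\to\Hc\cap\Vc$. All vertices of $\Theta_P$ equal $P$, and we have $\epsilon_t(\Theta_P)=1_P$ and $\Ss(\Theta_P)=\Theta_P$. If $g\in\Vc$, then $t(g),b(g)\in\Hc\cap\Vc$.
\end{lema}

\begin{proof}
As $\epsilon_t(\Theta_P1_P)=1_P\neq0$, we have $\Theta_P1_P=\Theta_P$ and $\epsilon_t(\Theta_P)=1_P$. If $x\in\Hc$ is not one of the $\Theta_P$, then $\epsilon_t(x)=x\cdot1=0$. Since $\epsilon=\epsilon\,\epsilon_t$, this gives the bijection. The left vertices of $\Theta_P$ equal $P$. So do the right ones, by Lemma \ref{top} applied to $\Theta_P\ot\Theta_P\prec\Delta(\Theta_P)$.

The elements $\Ss(x)$, $x\in\Hc$, are nonzero positive orthogonal idempotents with sum $1$. So $\Ss$ permutes $\Hc$. It preserves $\epsilon$, and hence $\Hc\cap\Vc$. Since $tr(\Ss(\Theta_P))=P$, it fixes $\Theta_P$.

Let $g\in\Vc$. As $\epsilon(\epsilon_t(g))>0$, some $1_P$ has a nonzero coefficient in $\epsilon_t(g)$. Thus $t(g)=\Theta_P$. Finally, $g\cdot\epsilon_t(b(g))=\epsilon_t(g)\neq0$, so $b(g)$ is some $\Theta_Q$.
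\end{proof}

\subsection{Freeness}

Connectedness is used only in the next lemma.

\begin{lema}\label{free}
Let $u\in\U$ and $A\in\Hc\cup\Vc$. If $uA\sim A$, then $u=1_P$ for some $P$.
\end{lema}

\begin{proof}
We first show that the statement is self-dual. The target subalgebra of $H^*$ consists of the functionals that factor through $\epsilon_t$. By \eqref{w1} and \eqref{w4}, $z\mapsto\hat z=\epsilon(z\,-)$ is a bijection from $H_t$ onto it, with inverse $f\mapsto f(\Ss(1_1))1_2$. Both maps are positive and preserve the unit. By \eqref{w1}, left multiplication by $\hat z$ is the transpose of left multiplication by $z$. So the statements for $H$ and for $H^*$ are equivalent. The bijection also intertwines $\Ss^{-2}$ with $\Ss^2$, so $H^*$ satisfies the hypothesis on eigenvalues. We may therefore assume that $H$ is connected.

Consider the positive element
$$I=\sum_{B\in\B}B_1\,\langle B^*,\Ss^2(B_2)\rangle.$$
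This is the usual trace formula for a left integral, cf.\ \cite{BNS}. Indeed, $h_1\ot\Ss^{-1}(h_3)h_2=h1_1\ot1_2$ by \eqref{w2}, and so
$$hI=\sum_B(h_1B)_1\,\big\langle B^*,\Ss(h_2)\,\Ss^2((h_1B)_2)\big\rangle=\sum_BB_1\,\big\langle B^*,\epsilon_t(h)\,\Ss^2(B_2)\big\rangle.$$
This depends only on $\epsilon_t(h)$, whence $hI=\epsilon_t(h)I$. It follows that $z\mapsto z\,(I\cdot u)$ is an endomorphism of the module $H_t$. By Schur's lemma, $I\cdot u\in\mathbb R1$ for every $u\in\U$.

By Lemma \ref{theta}, the term $B=\Theta_P$ shows that $\Theta_P\prec I$. If $u$ has degree $\Theta_P$, then $u=\Theta_P\cdot u$ has a positive coefficient in $I\cdot u$. So $u$ is one of the idempotents $1_Q$. We conclude that
\begin{equation}\label{only}
\text{$1_P$ is the only element of $\U$ of degree $\Theta_P$.}
\end{equation}

Let $g\in\Vc$ and $ug\sim g$. By Lemma \ref{theta} and \eqref{only}, $\epsilon_t(g)\sim1_P$ for some $P$. Then $u1_P\sim\epsilon_t(ug)\sim1_P$, so $u=1_P$.

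Let $x\in\Hc$ and $ux\sim x$, and put $P=tl(x)$. Then $u=u1_P$. We have $x\prec1_P=(\Theta_P)_1\Ss((\Theta_P)_2)$, so there is a term $X\ot Y\prec\Delta(\Theta_P)$ with $t(X)=x$. Since $uX\sim X$, \eqref{w1} gives $X\ot Y\prec\Delta(u\Theta_P)$. By Lemma \ref{top}, the tops of $u\Theta_P$ and $\Theta_P$ coincide. Thus $u=\epsilon_t(u\Theta_P)$ has degree $\Theta_P$, and $u=1_P$ by \eqref{only}.
\end{proof}

\subsection{Reconstruction of the double groupoid}

\begin{proof}[Proof of Theorem \ref{positive}]
We have seen that the hypotheses are self-dual, so each conclusion about $H$ also applies to $H^*$.

\setcounter{step}{0}
\begin{step}
If $g\in\Vc$, then $\epsilon_t(g)\sim1_{tl(g)}$.
\end{step}

By \eqref{w1}, \eqref{w4} and Lemma \ref{core}, $\bar u$ has a nonzero coefficient in $\epsilon_t(g)$ if and only if $\epsilon(ug)>0$. In that case $ug\sim g'$ for some $g'\in\Vc$. But $ug\ot g\prec\Delta(ug)$, so $g=r(g')=g'$. Now apply Lemma \ref{free}.

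\begin{step}
If $A,B\in\B$ and $b(A)=t(B)$, then $AB\sim C$ for some $C\in\B$.
\end{step}

We use the canonical map of $H$; in the Hopf case its relation to positive bases is studied in \cite{CJ}. Put $\gamma(a\ot b)=a_1\ot a_2b$ and $\gamma'(a\ot b)=a_1\ot\Ss(a_2)b$. By \eqref{w2}, $\gamma'\gamma=p$ and $\gamma\gamma'=q$, where
$$p(a\ot b)=a1_1\ot\Ss(1_2)b,\qquad q(a\ot b)=e(a\ot b).$$
Moreover $q\gamma=\gamma$. So $\gamma$ and $\gamma'$ restrict to mutually inverse positive maps between the images of $p$ and $q$.

Every basis tensor $A'\ot B'\prec p(A\ot B)$ is a multiple of some $A\Ss(\bar u)\ot\Ss(u)B$. By \eqref{w3} and Lemma \ref{core}, $p(A'\ot B')\sim p(A\ot B)$. Hence two nonzero vectors $p(A\ot B)$ are proportional or have disjoint supports. They are therefore the extremal vectors of the positive cone in the image of $p$. The same argument applies to $q$. Also, $A\ot B\prec p(A\ot B)$ if $br(A)=tr(B)$. Since $\gamma=\gamma p$, and $\gamma$ carries extremal vectors to extremal vectors, we obtain the following for $br(A)=tr(B)$:
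\begin{equation}\label{galois}
0\neq A_1\ot A_2B\sim e(X\ot Y)\quad\text{for all $X,Y\in\B$ with } X\ot Y\prec A_1\ot A_2B.
\end{equation}

Now let $b(A)=t(B)=x$. By \eqref{galois}, $A_1\ot A_2x\sim e(l(A)\ot A)$. Multiplying on the right by $1\ot B$ gives $A_1\ot A_2B\sim e(l(A)\ot AB)$. So $AB\ne0$. Take $C\in\B$ with $C\prec AB$. Then $A_1\ot A_2B\sim e(l(A)\ot C)$, again by \eqref{galois}. Apply $\epsilon\ot\id$ to get $AB\sim\epsilon_t(l(A))C$. By Step 1, $AB\sim C$.

\begin{step}
$\B$ is the set of boxes of a double category.
\end{step}

By Step 2, the rule $A*B\sim AB$ makes $\B$ a category with identities $\Hc$. Dually, if $r(X)=l(Y)$, there is a unique $X\circ Y\in\B$ with $X\ot Y\prec\Delta(X\circ Y)$. This makes $\B$ a category with identities $\Vc$.

By Lemma \ref{top}, $t$ and $b$ preserve $\circ$. In particular, $\Hc$ is closed under $\circ$. Dually, $l$ and $r$ preserve $*$, and $\Vc$ is closed under $*$. By Lemma \ref{theta} and its dual, $(\Vc,*)$ and $(\Hc,\circ)$ are categories with the same set of identities $\Hc\cap\Vc$. The interchange law follows from $(U*R)\ot(V*S)\prec\Delta(U\circ V)\Delta(R\circ S)$ and the multiplicativity of $\Delta$.

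\begin{step}
This double category is a double groupoid.
\end{step}

Let $g\in\Vc$. Since $\epsilon(\Ss(g))>0$, there is $g'\in\Vc$ with $g'\prec\Ss(g)$. By Lemma \ref{theta}, $t(g')=\Ss(b(g))=b(g)$. Then $gg'\prec g_1\Ss(g_2)\prec1$ by Step 1, so $g*g'$ is an identity. Thus $(\Vc,*)$ is a groupoid. Dually, so is $(\Hc,\circ)$.

Let $A\in\B$, and let $g$ be the inverse of $r(A)$ in $\Vc$. By \eqref{galois}, $g_1\ot g_2t(A)\neq0$. So there is $Y\in\B$ with $r(Y)=g$ and $b(Y)=t(A)$. The box $C=Y*A$ has trivial right side. Put $x=b(C)$ and $C'=C\circ x^{-1}$. Then $b(C')=r(C')=l(x)=\Theta_Q$ for some $Q$. Therefore
$$C'=C'\Ss(\Theta_Q)\prec C'_1\Ss(C'_2)\in H_t.$$
So $C'\prec u$ for some $u\in\U$, and hence $C'\sim u\Theta_Q$. By \eqref{w1}, $C'\ot x\prec\Delta(ux)$, which means that $ux\sim C'\circ x=C$. Then $(\bar u\,t(C))\,C\sim x$. So $C$ has a left inverse for $*$, and so does $A$. As $A$ was arbitrary, $(\B,*)$ is a groupoid. Dually, so is $(\B,\circ)$.

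\begin{step}
Rescaling.
\end{step}

We now have $H=\mathbb C^\tau_\sigma\T$ with $\sigma,\tau>0$. Let $s(A)$ be the geometric mean of $\sigma(A,C)$ over the boxes $C$ with $t(C)=b(A)$. The cocycle identity gives $\sigma(A,B)=s(A)s(B)/s(A*B)$. After rescaling, we may therefore assume that $\sigma=1$. By Theorem \ref{main}, $\T$ satisfies the filling condition and $\tau$ is given by a weight $\vt>0$ and a cocycle $\tau_0>0$ with $\tau_0(\rho*\rho')=\tau_0(\rho)\tau_0(\rho')$.

Put $n(P)=\sum_{x\in\Hc,\,l(x)=P}\vt(r(x))$. This is clearly constant along horizontal edges. It is also constant along vertical edges, because Lemma \ref{corner} gives
$$n(t(g))=\sum_{l(B)=g}\vt(tr(B))\vt(br(B))=n(b(g)).$$
So $w(B)=\vt(tr(B))\vt(br(B))/n(tr(B))$ is a probability distribution on each fibre of $l:\B\to\Vc$. It satisfies $w(A\circ B)=w(B)$. Define
$$f(A)=\prod_{l(B)=r(A)}\tau_0(A,B)^{w(B)}.$$
Averaging the cocycle identity over its third argument gives $\tau_0(A,B)=f(A)f(B)/f(A\circ B)$.

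Suppose that $A*A'$ is defined. Consider the vertically composable pairs $(B,B')$ with $l(B)=r(A)$ and $l(B')=r(A')$, and give each the mass $w(B)\vt(br(B'))$. By Lemma \ref{corner}, each of $B$, $B'$ and $B*B'$ is distributed according to $w$. Averaging $\tau_0(A*A',B*B')=\tau_0(A,B)\tau_0(A',B')$ gives $f(A*A')=f(A)f(A')$. Hence the basis $\{f(A)A\}$ has the structure constants of $\mathbb C^{(\vt)}\T$.

Finally, $\mathbb C^{(\vt)}\T$ is regular if and only if $\vt$ is constant on each $[P]$ \cite[Proposition 3.8]{AN2}. By \eqref{weight}, it is then $\mathbb C\T$.
\end{proof}

\section{Examples}\label{exa}

\subsection{A fusion category with $\Kc\neq1$}

If $\Rep\ku^{(\vt)}\T$ is a fusion category, then the groups $\Kc(P)$ are trivial. This fails for deformations, so the characters in Theorem \ref{bimod} are needed even for fusion categories.

Let $\T$ have one vertex, $\Hc$ trivial and $\Vc=\mathbb Z/2$. Its boxes are the pairs $(g,a)\in(\mathbb Z/2)^2$, with both vertical sides equal to $g$. Vertical composition is addition, and $(g,a)(g,a')=(g,a+a')$. Then $\Kc=\Ec=\mathbb Z/2$. Over $\mathbb C$, take $\sigma((g,a),(g',a'))=(-1)^{ga'}$ and $\tau=1/2$. Theorem \ref{main} applies. The algebra $H$ is $M_2(\mathbb C)$, and $\dim H_t=2$ by \eqref{st}. So the unit object is simple. Here $\D=\mathbb Z/2$ exchanges the two elements of $\Xi$.

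\subsection{Connectedness cannot be omitted from Theorem \ref{positive}}

Let $H$ be the groupoid algebra of the disjoint union of a group $\{p,g\}$ of order two, with identity $p$, and a trivial group $\{q\}$. Then $\Ss=\id$. Consider the basis $1=p+q$, $v=p-q$, $g$. We have
\begin{gather*}
v^2=1,\qquad vg=gv=g,\qquad g^2=\tfrac12(1+v),\\
\Delta(1)=\tfrac12(1\ot1+v\ot v),\qquad\Delta(v)=\tfrac12(1\ot v+v\ot1),\qquad\Delta(g)=g\ot g,
\end{gather*}
and $\epsilon$ takes the values $2,0,1$. The basis is positive. It does not come from a double groupoid, since $g^2$ is not a multiple of a basis element.

\subsection{The hypothesis on $\Ss^2$ cannot be omitted}

Let $R=M_3(\mathbb C)$, let $\pi$ be the matrix of a transposition, and put $\eta(a)=\operatorname{Tr}(\pi a)$. The form $\eta(ab)$ has dual bases $E_{ji}$ and $E_{i,\pi(j)}$, and $\sum_{i,j}E_{i,\pi(j)}E_{ji}=1$. By \cite[Appendix]{BNS}, $H=R\ot R^{\mathrm{op}}$ is a weak Hopf algebra with
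\begin{gather*}
\Delta(a\ot b)=\sum_{i,j}(a\ot E_{i,\pi(j)})\ot(E_{ji}\ot b),\\
\epsilon(a\ot b)=\eta(ab),\qquad\Ss(a\ot b)=b\ot\pi a\pi.
\end{gather*}
The basis $E_{ij}\ot E_{kl}$ is positive. Also $H$ is connected, since $H\simeq M_9(\mathbb C)$ and $\dim H_t=9$. But $\Ss^2$ has the eigenvalue $-1$, so $H$ is not isomorphic to any $\mathbb C^{(\vt)}\T$ with $\vt>0$.

\begin{thebibliography}{EGNO}

\bibitem[AN1]{AN1} N. Andruskiewitsch and S. Natale, \emph{Double categories and quantum groupoids}, Publ. Mat. Urug. \textbf{10} (2005), 11--51; arXiv:math/0308228.

\bibitem[AN2]{AN2} N. Andruskiewitsch and S. Natale, \emph{Tensor categories attached to double groupoids}, Adv. Math. \textbf{200} (2006), 539--583; arXiv:math/0408045.

\bibitem[AN3]{AN3} N. Andruskiewitsch and S. Natale, \emph{The structure of double groupoids}, J. Pure Appl. Algebra \textbf{213} (2009), 1031--1045; arXiv:math/0602497.

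\bibitem[BNS]{BNS} G. B\"ohm, F. Nill and K. Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra \textbf{221} (1999), 385--438.

\bibitem[BM]{BM} R. Brown and K. Mackenzie, \emph{Determination of a double Lie groupoid by its core diagram}, J. Pure Appl. Algebra \textbf{80} (1992), 237--272.

\bibitem[CHR]{CHR} A. M. Cegarra, B. A. Heredia and J. Remedios, \emph{Double groupoids and homotopy 2-types}, arXiv:1003.3820.

\bibitem[CJ]{CJ} I. Colazzo and G. Janssens, \emph{On set-theoretic solutions of pentagon equation and positive basis Hopf algebras}, arXiv:2601.22089.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581--642.

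\bibitem[LYZ]{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, \emph{On Hopf algebras with positive bases}, J. Algebra \textbf{237} (2001), 421--445; arXiv:math/9911091.

\bibitem[MN]{MN} J. M. Mombelli and S. Natale, \emph{Tensor categories and vacant double groupoids}, arXiv:math/0509052.

\bibitem[OT]{OT} J. A. Ochoa Arango and A. Tiraboschi, \emph{Double groupoid cohomology and extensions}, arXiv:1608.06712.

\bibitem[S]{S} H. H. Schaefer, \emph{Banach lattices and positive operators}, Springer, 1974.

\end{thebibliography}

\end{document}
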